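\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,thm-restate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\bd}{\partial}
\newcommand{\rmv}{\smallsetminus}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\av}{\mathbf{a}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Tunnel number one fibered links]{The classification of tunnel number one fibered links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tunnel number one, fibered links in closed oriented $3$-manifolds, together with their tunnels. In each genus there are finitely many explicit models in $S^3$, and every monodromy is obtained from that of a model by twisting along a fixed multicurve. We determine exactly which tunnels of fibered knots of genus at least two are clean, and disprove both predictions of Banks and Rathbun about clean tunnels in $S^3$. We also bound the hyperbolic volume linearly in the genus. The main tool is a geodesic in the genus two complex of cycles, whose length gives the Thurston norm and whose turns detect fibering.
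\end{abstract}
\maketitle


\section{Introduction}

A knot in $S^3$ with a lens space surgery is fibered \cite{Ni}, and the Berge Conjecture predicts that it also has tunnel number one. By work of Li, Moriah and Pinsky \cite{LMP}, this prediction is all that remains of the conjecture. It is therefore natural to ask for a description of the knots and links that have both properties. Cho and McCullough \cite{CM} parameterized all tunnels in $S^3$, but fibering is not apparent from their parameters.

Banks and Rathbun \cite{BR} suggested an approach through Hopf plumbing and Stallings twists. These operations correspond to arcs in the fiber that are \emph{clean}, meaning that they meet their monodromy images only at their endpoints. Banks and Rathbun proved that a tunnel is clean apart from twisting near the boundary of the fiber. They predicted that a tunnel of a fibered knot in $S^3$ is always clean, and that a two-component link in $S^3$ with an unclean tunnel has an unknotted component. Their aim was a recipe for constructing tunnel number one, fibered knots.

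In this paper we give such a recipe, for knots and links in all closed oriented $3$-manifolds. A \emph{type} is a non-empty sequence $\rr=(r_1,\dots,r_m)$ of non-zero rational numbers. Writing $r_i=\pm p_i/q_i$ with $p_i,q_i$ positive and coprime, set
\[ g(\rr)=\sum_{i=1}^m (p_i+q_i-1). \]
Only finitely many types have a given value of $g(\rr)$. We write $T_\gamma$ for the Dehn twist about a curve $\gamma$.

\begin{restatable}{Theorem}{TheoremClassification}\label{Theorem:Classification}
For each type $\rr$ and each $\kappa\in\set{1,2}$ there is an explicit $\kappa$-component fibered link in $S^3$, with fiber $F$ of genus $g=g(\rr)$, monodromy $h$ and tunnel $\tau\subset F$, and there are disjoint curves $\gamma_1,\dots,\gamma_N\subset F$ with $N\leq 3g+1$, such that the following hold.
\begin{enumerate}
\item For every $\av\in\Z^N$, the arc $\tau$ is a tunnel for the fibered link with fiber $F$ and monodromy $T_{\gamma_1}^{a_1}\cdots T_{\gamma_N}^{a_N}\circ h$.
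\item Up to homeomorphism, every tunnel of a $\kappa$-component fibered link of positive genus in a closed oriented $3$-manifold arises in this way. Once the tunnel is given an ordering, the parameters $(\rr,\av)$ are unique.
\end{enumerate}
\end{restatable}

Every tunnel has two orderings (see Definition \ref{Definition:Type}), and changing the ordering inverts each $r_i$. For a knot, exactly one of the curves $\gamma_j$ is parallel to $\bd F$. Cleanliness can be read off from the parameters, and both predictions of \cite{BR} turn out to be false.

\begin{restatable}{Theorem}{TheoremUnclean}\label{Theorem:Unclean}
\textup{(1)} A tunnel of a fibered knot of genus at least two is clean if and only if $r_m=\pm1$ and the exponent of the boundary-parallel curve is zero. In that case it is the cocore of a plumbed Hopf band.

\textup{(2)} There are infinitely many hyperbolic fibered knots in $S^3$, and infinitely many hyperbolic fibered links in $S^3$ with two knotted components, that have exactly one tunnel and for which this tunnel is not clean.
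\end{restatable}

For example, the model knot of type $(2)$ is a genus two knot in $S^3$ whose tunnel is unclean, and stays unclean after any number of twists about the boundary.

Both theorems rest on a result that applies whether or not the manifold fibers. Let $M$ be obtained from a genus two handlebody $W$ by attaching a $2$-handle along an essential curve $\mu$, and let $\phi\in H^1(M;\Z)$ be primitive. Bestvina, Bux and Margalit \cite{BBM} organized the multicurves on $\bd W$ that are dual to $\phi$ into a tree. The multicurves that bound disks in $W$ form one subtree, and those that miss $\mu$ form another.

\begin{restatable}{Theorem}{TheoremGeodesic}\label{Theorem:Geodesic}
Let $n$ be the distance between the two subtrees. Then the Thurston norm of $\phi$ is $\max\set{n-1,0}$. If $n\geq2$, then $\phi$ is the class of a fibration if and only if the geodesic joining the subtrees is tight.
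\end{restatable}

Tightness is a local condition on intersection numbers (Definition \ref{Definition:Tight}). For a non-trivial knot in $S^3$ the theorem says that the genus is $n/2$. The geodesic thus does for any tunnel what the even continued fraction does for a $2$-bridge knot, and our surfaces are built in the manner of Hatcher and Thurston \cite{HT}.

The closest earlier work is that of Johnson \cite{Joh} on closed surface bundles with genus two Heegaard splittings. He starts from periodic maps and twists along curves where the Heegaard surface meets a fiber, and the twisting operation in Theorem \ref{Theorem:Classification} is his. His curves bound nested subsurfaces with at most two boundary components, which in our notation corresponds to having every $r_i=\pm1$. For knots and links all the other types occur as well, and we do not use his theorem. Genus one knots were treated by Baker, Johnson and Klodginski \cite{BJK}. For a single manifold, fibering and the Thurston norm can be computed from the relator of the fundamental group \cite{Bro,DT,FST}, but these algorithms do not describe the set of fibered examples. Our arguments also recover the theorem of Scharlemann and Thompson \cite{ST} that a tunnel misses some minimal genus Seifert surface, and that of Rathbun \cite{Rat} that a tunnel of a fibered link lies in a fiber. We do not give a closed formula for the vectors $\av$ whose ambient manifold is again $S^3$; for any one vector this can be decided by \cite{HOT}.

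Section \ref{section:definitions} collects definitions and describes the tree. Theorem \ref{Theorem:Geodesic} is proved in Section \ref{section:analyzing}, Theorem \ref{Theorem:Classification} in Section \ref{section:classifying}, and Theorem \ref{Theorem:Unclean} in Section \ref{section:unclean}. In Section \ref{section:volume} we show that volume and cusp area are at most linear in the genus.


\section{Definitions and Background}\label{section:definitions}

We write $X|S$ for the result of cutting $X$ along $S$, and $i(\cdot,\cdot)$ for geometric intersection number. Curves are usually identified with their isotopy classes.

\begin{Definition}
Let $K$ be a link in a closed oriented $3$-manifold $Y$, with exterior $M$. A \emph{tunnel} for $K$ is a properly embedded arc $\tau\subset M$, considered up to isotopy, whose exterior in $M$ is a handlebody $W$. We write $\Sigma=\bd W$ and $H=\overline{Y\rmv W}$, and we let $\mu\subset\Sigma$ be the meridian of $\tau$. Then $M$ is $W$ with a $2$-handle attached along $\mu$. The curve $\mu$ is non-separating if $K$ is a knot, and separating if $K$ has two components.
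\end{Definition}

\begin{Definition}
An oriented link $K$ is \emph{fibered} if $M$ fibers over the circle with fiber a Seifert surface $F$ for $K$. The \emph{monodromy} $h\colon F\to F$ is the return map of a flow transverse to the fibers whose orbits on $\bd M$ are meridians. The pair $(F,h)$ determines $(Y,K)$. Homeomorphisms between fibered links are required to preserve the orientations of $Y$ and $K$.
\end{Definition}

\begin{Definition}
An essential arc $\alpha\subset F$ is \emph{clean} if $h$ can be isotoped rel $\bd F$ so that $\alpha\cap h(\alpha)=\bd\alpha$. A clean arc is \emph{alternating} if the two ends of $h(\alpha)$ lie on opposite sides of $\alpha$. A tunnel is \emph{clean} if it is isotopic in $M$ to a clean arc in $F$.
\end{Definition}

\begin{Note}\label{Note:Clean}
An arc $\alpha$ is clean and alternating exactly when it is the cocore of a plumbed Hopf band, and then $F|\alpha$ is again a fiber surface (see \cite{CL}). If $\alpha$ is clean and not alternating, then either $h$ fixes $\alpha$ up to isotopy rel endpoints, or $F|\alpha$ is a compressible Seifert surface for its boundary (see \cite{Kob}).
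\end{Note}

For a surface $S$, let $\chi_-(S)$ be the sum of $\max\set{-\chi,0}$ over its components. The \emph{Thurston norm} $\|\phi\|$ is the least value of $\chi_-$ on properly embedded oriented surfaces dual to $\phi$. A fiber realizes the norm, and an incompressible surface that realizes the norm of a fibered class is isotopic to the fiber if it is connected \cite{ThuN}.

\begin{Note}\label{Note:Slopes}
Let $c$ and $d$ be disjoint, non-isotopic, non-separating oriented curves on the genus two surface $\Sigma$. Then $\Sigma|(c\cup d)$ is a four-holed sphere, and its non-peripheral essential curves are labeled by \emph{slopes} in $\mathbb{Q}\cup\set{\infty}$. Any one of them may be given the label $\infty$. We have $i(p/q,p'/q')=2|pq'-p'q|$, and the Dehn twist about $\infty$ adds $\pm2$ to each slope. Slopes fall into three classes according to the parities of $p$ and $q$. One class consists of curves that separate $\Sigma$. The other two consist of curves homologous to $\pm(c+d)$ and to $\pm(c-d)$.
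\end{Note}

\begin{Definition}
Let $x\in H_1(\Sigma;\Z)$ be primitive. The \emph{complex of cycles} $\B$ is the following metric graph, whose points are positively weighted oriented multicurves representing $x$. A \emph{simple vertex} is a single curve representing $x$. A \emph{double vertex} is a cycle $pc+qd$ representing $x$, with $c,d$ as in Note \ref{Note:Slopes} and $p,q$ positive, hence coprime, integers. Each curve $e$ that is disjoint from $c\cup d$ and homologous to $c+d$ gives an edge
\[ (p-t)\,c+(q-t)\,d+t\,e, \qquad 0\leq t\leq\min\set{p,q}, \]
on which $t$ is arc length. We call $c$, $d$ and $e$ the \emph{curves of the edge}.
\end{Definition}

\begin{Theorem}[Bestvina--Bux--Margalit \cite{BBM}]
The graph $\B$ is a tree.
\end{Theorem}

This is the genus two case of their theorem that the complex of cycles is contractible. We regard a point of $\B$ with integer weights as an oriented $1$-manifold by taking parallel copies. The \emph{height} of a point is the sum of its weights. It varies at unit speed along every edge.

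Every edge at a simple vertex ascends and has length one. An edge at a double vertex $pc+qd$ is determined by its oriented \emph{third curve} $e$. The edge descends if $e$ is homologous to $c+d$. It ascends to $pe+(p+q)d$ if $e$ is homologous to $c-d$, and to $(p+q)c+qe$ if $e$ is homologous to $d-c$.


\section{Analyzing a Tunnel in the Complex of Cycles}\label{section:analyzing}

In this section $M$ is a genus two handlebody $W$ with a $2$-handle attached along an essential curve $\mu\subset\Sigma=\bd W$, and $\phi\in H^1(M;\Z)$ is primitive. Let $x\in H_1(\Sigma)$ be dual to the restriction of $\phi$. Since $H_1(\Sigma)\to H_1(M)$ is onto, $x$ is primitive and determines $\phi$. It is null-homologous in $W$, and has algebraic intersection number zero with $\mu$.

\subsection{The Tunnel Geodesic}

\begin{Definition}\label{Definition:Reduction}
An oriented $1$-manifold $C\subset\Sigma$ representing $x$ determines an integer point $\rho(C)\in\B$ as follows. Discard the null-homologous components, and cancel parallel components with opposite orientations. If at most two isotopy classes remain, the result is $\rho(C)$. If three remain, orient them as $c,d,e$ with $c+d+e$ null-homologous. The real combinations of $c,d,e$ representing $x$ form a line, parameterized by adding multiples of $c+d+e$. Those whose coefficients are not all positive and not all negative form an interval in $\B$. Let $\rho(C)$ be the nearest point of this interval.
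\end{Definition}

Let $\B_W\subset\B$ consist of the cycles all of whose curves bound disks in $W$, and let $\B_\mu$ consist of the cycles that can be made disjoint from $\mu$. Both are subgraphs.

\begin{Lemma}
Both $\B_W$ and $\B_\mu$ are non-empty subtrees.
\end{Lemma}
\begin{proof}
The boundaries of a complete system of two disks for $W$ form a basis of the kernel of $H_1(\Sigma)\to H_1(W)$, so they support exactly one point of $\B$. Three disjoint non-separating disks support an interval. Any two complete systems are related by disk slides, and each slide takes place within such a triple. Hence $\B_W$ is non-empty and connected.

The class $x$ has a representative $C$ disjoint from $\mu$, and $\rho(C)\in\B_\mu$. The twist $T_\mu$ preserves $x$, so it acts on the tree $\B$. Its fixed set is $\B_\mu$, which is therefore connected.
\end{proof}

Let $n$ be the distance from $\B_W$ to $\B_\mu$. When $n\geq1$, call the shortest path between them the \emph{tunnel geodesic}, and denote its integer points by $C_0,\dots,C_n$.

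\begin{Lemma}\label{Lemma:FirstEdge}
Suppose that a geodesic of positive length meets $\B_W$ exactly in its initial point. Then that point is a simple vertex, and no curve of any edge after the first bounds a disk in $W$.
\end{Lemma}
\begin{proof}
Suppose a curve $\gamma$ of an edge $E$ bounds a disk $D\subset W$. If $x\neq\pm[\gamma]$, then $x$ and $[\gamma]$ span the same rational subspace as the three curves of $E$. All three curves are then null-homologous in $W$. The other two lie on the boundary of the solid torus $W|D$, so they bound disks, and $E\subset\B_W$. If $x=\pm[\gamma]$, then $\gamma$ is a simple vertex of $\B_W$ and is an endpoint of $E$. Both claims follow.
\end{proof}

\subsection{A Lower Bound}

The next proof is a homological version of Hartshorn's sweep-out argument \cite{Har}.

\begin{Lemma}\label{Lemma:LowerBound}
If $S\subset M$ is a properly embedded oriented surface dual to $\phi$, then $\chi_-(S)\geq n-1$. If $S\subset W$ is a properly embedded oriented surface whose boundary is an integer point of $\B$ at distance $k$ from $\B_W$, then $\chi_-(S)\geq k-1$.
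\end{Lemma}
\begin{proof}
Consider the first statement, and assume $n\geq2$. Sweep out $M$ by copies $\Sigma_t$ of $\Sigma$, starting at a spine of $W$ and ending at the union of $\bd M$ and the cocore of the $2$-handle. Put $S$ in general position. For small $t$ every curve of $S\cap\Sigma_t$ bounds a disk in $W$, and for large $t$ every curve misses $\mu$. So the point $\rho(S\cap\Sigma_t)$ travels from $\B_W$ to $\B_\mu$.

This point can move only at a saddle. A saddle gives a pair of pants in $S$, and changes $S\cap\Sigma_t$ by the oriented boundary of a pair of pants in $\Sigma$. If one of the three boundary curves is null-homologous, then the other two are discarded or cancel in Definition \ref{Definition:Reduction}, and the point does not move. Otherwise the three curves form a pants decomposition $c,d,e$ of $\Sigma$. Every essential curve of $S\cap\Sigma_t$ just before or just after the saddle is then one of these three. The point either stays still, or moves one unit along an edge with curves $c,d,e$.

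Since $\B$ is a tree, each of the $n$ unit intervals of the tunnel geodesic is crossed at some saddle. Choose a saddle for each interval other than the first. We obtain $n-1$ disjoint pairs of pants in $S$, and it suffices to show that none of their boundary curves bounds a disk in $S$.

If one did, an innermost disk argument would give a curve on the same level that is essential in $\Sigma_t$ and bounds a disk on one side of $\Sigma_t$. This curve is one of $c,d,e$. By Lemma \ref{Lemma:FirstEdge} it does not bound a disk on the side of $W$. The other side is a compression body in which no non-separating curve other than $\mu$ bounds a disk. But an edge having $\mu$ among its curves lies in $\B_\mu$, and so is not on the tunnel geodesic. This is a contradiction.

For the second statement, sweep out $W$ from a spine to $\bd W$ and use the geodesic from $\B_W$ to $\bd S$. The argument is the same, except that $\Sigma_t$ is now incompressible on the outer side.
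\end{proof}

\subsection{Stacked Surfaces}

Let $C$ and $C'$ be integer points at distance one. They lie on a common edge, and their weights on each of its three curves differ by one. Place the parallel copies of each curve so that they belong alternately to $C$ and $C'$. The orientations give $C$ and $C'$ coorientations, which we think of as pointing upward. Then $C\cup C'$ divides $\Sigma$ into a cobordism $A(C,C')$ from $C$ up to $C'$, and a cobordism $A(C',C)$ from $C'$ up to $C$. Each consists of one pair of pants and some product annuli.

Call a geodesic with integer points $C_0,\dots,C_n$, $n\geq 1$, \emph{admissible} if $C_0$ is a simple vertex bounding a disk $D\subset W$, and $C_n$ is a vertex of $\B_\mu$. The tunnel geodesic is admissible by Lemma \ref{Lemma:FirstEdge}. For the moment we allow any admissible geodesic, and let $n$ denote its length. Put $A_k=A(C_{k-1},C_k)$ and $A_k'=A(C_k,C_{k-1})$. View $M$ as $W\cup(\Sigma\times[0,n+1])$, with the $2$-handle attached to $\Sigma\times\set{n+1}$ away from $C_n$.

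\begin{Definition}
The \emph{stacked surface} of the geodesic is
\[ F=D\ \cup\ \bigcup_{k=0}^{n}\big(C_k\times[k,k+1]\big)\ \cup\ \bigcup_{k=1}^{n}\big(A_k\times\set{k}\big). \]
For $1\leq k\leq n$, let $G_k$ be the surface obtained from $F$ by replacing $A_k$ with $A_k'$.
\end{Definition}

These surfaces are properly embedded, are dual to $\phi$, and have Euler characteristic $1-n$. They are connected, since every piece other than $D$ is attached to an earlier piece. In each of them, no curve of $C_k$ with $k\geq1$ bounds a disk. Indeed such a disk would have to consist of $D$ and annuli, whereas the collar of $D$ is attached to a pair of pants.

\begin{Definition}\label{Definition:Tight}
An admissible geodesic is \emph{tight} if it satisfies the following conditions.
\begin{enumerate}
\item[(T0)] The two curves of $C_1$ are longitudes of the solid torus $W|D$.
\item[(T1)] At an interior simple vertex, with neighbors $c+d$ and $c'+d'$, each of $c,d$ meets each of $c',d'$ exactly once.
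\item[(T2)] At an interior double vertex, let $e$ and $e'$ be the third curves of the two edges. Either both edges descend and $i(e,e')=4$, or exactly one descends and $i(e,e')=2$.
\item[(T3)] If $C_n$ is simple and $C_{n-1}=c+d$, then $i(\mu,c)=i(\mu,d)=1$. If $C_n$ is double, then the last edge descends from $C_n$, and its third curve $e$ has $i(\mu,e)=2$.
\end{enumerate}
\end{Definition}

\subsection{Blocks}

Assume now that $n\geq2$ and that $\mu$ is not a curve of $C_n$. Let $X_k=\Sigma|C_k$, with lower boundary $\bd_-X_k$ and upper boundary $\bd_+X_k$. The surfaces $A_k'\times\set{k}$ cut $M|F$ into \emph{blocks} $B_0,\dots,B_n$. Here $B_k=X_k\times[k,k+1]$, except that $B_0$ also includes $W|D$, and $B_n$ also includes the $2$-handle. The \emph{floor} of $B_k$ is the surface
\[ Q_k=\big(A_k'\times\set{k}\big)\cup\big(\bd_-X_k\times[k,k+1]\big)\cup\big(A_{k+1}\times\set{k+1}\big). \]
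For $k=0$ the first term is replaced by a copy of $D$, and for $k=n$ the last term is omitted.

Let $G_0$ and $G_{n+1}$ be the two copies of $F$ in $M|F$, with $G_0$ on the side to which the coorientation points. Then $M|F$ is built from $G_0$ by attaching $B_0,\dots,B_n$ in order. The block $B_k$ is attached along $Q_k\subset G_k$, and the exposed surface afterwards is $G_{k+1}$.

Call a map an \emph{equivalence} if it is bijective on components and induces an isomorphism on the fundamental group of each.

\begin{Lemma}\label{Lemma:Blocks}
If $C_k$ is not a vertex, then the inclusion $Q_k\to B_k$ is an equivalence. If $C_k$ is a vertex, then it is an equivalence if and only if the condition of Definition \ref{Definition:Tight} holds at $C_k$. Moreover, if the inclusion $Q_1\to B_1$ becomes an equivalence when a disk is attached to both spaces along $C_0$, then \textup{(T2)} holds at $C_1$.
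\end{Lemma}
\begin{proof}
The block $B_0$ is a solid torus, and $Q_0$ is an annulus with boundary $C_1$. This gives (T0).

Let $1\leq k\leq n$ and write $X=X_k$. The cobordism $A_k'=A(C_k,C_{k-1})$ deformation retracts to $\bd_-X\cup b$ for a properly embedded arc $b$. If $k<n$, then $A_{k+1}=A(C_k,C_{k+1})$ likewise retracts to $\bd_-X\cup b'$. Up to homotopy, $Q_k\to B_k$ is then the natural map to $X$ from the graph obtained by attaching $b$ and $b'$ disjointly to $\bd_-X$. This description is symmetric in the two neighbors of $C_k$. The map is an equivalence over the annular components of $X$, and from now on we omit them.

If $C_k$ is not a vertex, then $X$ consists of two pairs of pants, one containing $b$ and the other containing $b'$. The map is an equivalence.

Suppose that $C_k$ is an interior vertex, so that $X$ is connected. If the vertex is double and both edges ascend, then neither arc joins the two components of $\bd_-X$. The map is not an equivalence, and (T2) fails. Otherwise, by symmetry, we may assume that the vertex is simple or that the edge of $b$ descends. A neighborhood of $\bd_-X\cup b$ is then a pair of pants $P$. The complementary pair of pants retracts to $\bd_+X\cup b^*$ for an arc $b^*$, and
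\[ \pi_1X=\pi_1P*\langle z\rangle, \]
where $z$ is dual to $b^*$. An element together with $\pi_1P$ generates this free group only if it lies in $(\pi_1P)\,z^{\pm1}(\pi_1P)$, as one sees by folding graphs. So the map is an equivalence if and only if $i(b',b^*)=1$.

We translate this condition. Suppose the vertex is simple. Then $X$ is a twice-punctured torus, and $b^*$ and $b'$ become loops through the two punctures when these are filled in. The curves $c,d$ bound a neighborhood of the first loop, and $c',d'$ bound a neighborhood of the second. If $i(b',b^*)=1$, then (T1) holds. Conversely, if (T1) holds, then the four curves cut the torus into four squares, with the punctures in diagonally opposite squares, and $i(b',b^*)=1$. Suppose instead that the vertex is double. Then $X$ is a four-holed sphere, and $e$ is the frontier of a neighborhood of $\bd_+X\cup b^*$. We have $i(e,e')=4\,i(b',b^*)$ if the edge of $b'$ descends, and $i(e,e')=2\,i(b',b^*)$ if it ascends. This gives (T2).

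Next let $k=n$, so that the map is $\bd_-X\cup b\to X\cup_\mu D^2$. If $C_n$ is double and the last edge ascends from it, then the domain is disconnected and the target is connected. Otherwise define $P$, $b^*$ and $z$ as before. Condition (T3) says exactly that $i(\mu,b^*)=1$, and this makes the map an equivalence. Conversely, if the map is an equivalence, then $\mu$ has the same normal closure in $\pi_1X$ as $zw^{-1}$, for some $w\in\pi_1P$. By a theorem of Magnus \cite[Proposition II.5.8]{LS}, $\mu$ is conjugate to $(zw^{-1})^{\pm1}$. Hence $i(\mu,b^*)=1$.

Finally let $k=1$, with $b$ belonging to the first edge. After a disk is attached along $C_0$, the fundamental group of $X$ is free on a lower boundary curve $u$ and an upper boundary curve $v$. If the map becomes an equivalence, then $b'$ represents an element of $\langle u\rangle v^{\pm1}\langle u\rangle$. Put $b'$ in minimal position with $C_0$. Its sub-arcs with both ends on $C_0$ lie alternately in the upper and lower pairs of pants, where they represent $v^{\pm1}$ and $u^{\pm1}$. The resulting word is reduced, so there is exactly one sub-arc in the upper pair of pants. Thus $i(b',b^*)=1$.
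\end{proof}

\begin{Proposition}\label{Proposition:TightFibers}
The stacked surface of a tight geodesic of length at least two is a fiber.
\end{Proposition}
\begin{proof}
The components of every block are handlebodies. For $B_n$ this is because $\mu$ meets the disk $b^*\times[n,n+1]$ once. By Lemma \ref{Lemma:Blocks} and \cite[Theorem 10.2]{HemB}, each $B_k$ is a product $Q_k\times I$. By (T3), $B_n\cap\bd M$ consists of annuli running from $G_0$ to $G_{n+1}$. Hence $M|F$ is a product from $G_0$ to $G_{n+1}$.
\end{proof}

\TheoremGeodesic*

\begin{proof}
If $n=0$, then $\phi$ is represented by disks. If $n\geq1$, then the stacked surface $F$ of the tunnel geodesic has $\chi_-(F)=n-1$, and Lemma \ref{Lemma:LowerBound} shows that this is the norm.

Let $n\geq2$. If the geodesic is tight, apply Proposition \ref{Proposition:TightFibers}. For the converse, note that $F$ and the surfaces $G_k$ are connected, have negative Euler characteristic, and realize the norm. They are therefore $\pi_1$-injective. In particular $\mu$ is not a curve of $C_n$. Suppose $\phi$ is the class of a fibration, so that $M|F$ is a product. The group $\pi_1(M|F)$ is the iterated amalgam of the groups $\pi_1(G_k\cup B_k)$ along the groups $\pi_1G_k$, and $\pi_1G_0$ maps onto it. By the normal form theorem for amalgams, each map $\pi_1G_k\to\pi_1(G_k\cup B_k)$ is an isomorphism.

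For $k\neq1$, no boundary curve of $Q_k$ bounds a disk in $G_k$. So $Q_k$ is $\pi_1$-injective in $G_k$, and hence in $B_k$. Thus $G_k\cup B_k$ gives a graph of groups in which the vertex group $\pi_1G_k$ is the whole group. This forces each component of $B_k$ to contain just one component of $Q_k$, which carries its fundamental group. That is, $Q_k\to B_k$ is an equivalence. For $k=1$ the same argument applies once the disk in $G_1$ bounded by $C_0$ has been added to $Q_1$ and $B_1$. By Lemma \ref{Lemma:Blocks}, the geodesic is tight.
\end{proof}

\begin{Corollary}\label{Corollary:TightIsShortest}
A tight geodesic of length at least two is the tunnel geodesic.
\end{Corollary}
\begin{proof}
Its stacked surface is a fiber, and so realizes the norm. Its length is therefore the distance from $\B_W$ to $\B_\mu$.
\end{proof}


\section{Classifying the Monodromies}\label{section:classifying}

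Let $K$ be a fibered link of genus $g\geq1$ with a tunnel, and let $\phi$ be the class of the fibration. The tunnel geodesic is tight, and its stacked surface is the fiber. If $K$ is a knot, then $n=2g$ and $C_n$ is simple. If $K$ has two components, then $n=2g+1$ and $C_n=c+d$, with $c$ and $d$ separated by $\mu$.

Call the handlebody $W$, the geodesic, the curve $\mu$ and the meridional slopes of $K$ on $\bd M$ the \emph{diagram} of the tunnel. Conversely, take any tight geodesic of length at least two that ends in one of these two ways, and on each torus of $\bd M$ take a slope meeting $C_n$ once. By Proposition \ref{Proposition:TightFibers} and Corollary \ref{Corollary:TightIsShortest}, this is the diagram of a tunnel of a fibered link. So it remains to classify diagrams up to orientation-preserving homeomorphisms of $\Sigma$.

\subsection{Types}

By (T2), the height has no interior local minimum at a double vertex. Hence, between consecutive simple vertices, the geodesic climbs to a single \emph{peak} and then descends. Call such a segment an \emph{arch}. The geodesic of a knot is a sequence of $m\geq1$ arches, with simple vertices $\ell_0,\dots,\ell_m$. By (T3), the geodesic of a two-component link is such a sequence followed by one more edge.

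At a peak, let $e$ and $e'$ be the third curves of the incoming and outgoing edges. If $e=\infty$, then $e'=j+\frac12$ for some $j\in\Z$. The slopes meeting both of them twice are $j$ and $j+1$, and exactly one of these is a separating curve $s$. We have $e'=T_s^{\varepsilon}(e)$ with $\varepsilon=\pm1$. Call $\varepsilon$ the \emph{sign} of the peak.

\begin{Definition}\label{Definition:Type}
An \emph{ordering} of the tunnel is an ordering of the two curves of $C_1$. It induces an ordering at every double vertex of the geodesic. Along an edge between double vertices, the curve that appears takes the place of the curve that disappears. Across a simple vertex, $(c,d)$ is followed by $(c',d')$, where the algebraic intersection number $c\cdot c'$ is $+1$.

If the $i$th peak has ordered weights $(p_i,q_i)$ and sign $\varepsilon_i$, put $r_i=\varepsilon_ip_i/q_i$. The \emph{type} of the ordered tunnel is $\rr=(r_1,\dots,r_m)$.
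\end{Definition}

Since $c\cdot c'=d\cdot d'=-c\cdot d'$, reversing the ordering at $C_1$ reverses it everywhere, and inverts each $r_i$. The $i$th arch has length $2(p_i+q_i-1)$, so $g=g(\rr)$.

Each ascending edge between double vertices replaces $(p,q)$ by $(p,p+q)$ or $(p+q,q)$. By the Euclidean algorithm, every coprime pair is reached from $(1,1)$ by exactly one sequence of these steps. So specifying the type is the same as specifying each ascending step and each sign.

\subsection{Models in $S^3$}

\begin{Definition}
Three curves on the boundary of a genus two handlebody $H$ are \emph{flat} in $H$ if $H=P\times I$ for a pair of pants $P$, with the curves forming $\bd P\times\set{\frac12}$. An edge of $\B$ is flat if its curves are.
\end{Definition}

Let $c,d,e$ be flat. The arc in $P$ from $c$ to $d$ gives a disk in $H$. Its boundary meets each of $c$ and $d$ once and misses $e$; call it the \emph{seam curve} of $c,d$. The essential arc in $P$ from $e$ to itself gives a separating disk. Its boundary misses $c$ and $d$ and meets $e$ twice; call it the \emph{waist curve} of $c,d$. Cutting $H$ along the first disk gives a solid torus with longitude $e$, and cutting along the second gives solid tori with longitudes $c$ and $d$. By the uniqueness of disks in genus two compression bodies, the first disk is the only non-separating disk of $H$ that misses $e$, and the second is the only essential disk that misses $c\cup d$.

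\begin{Lemma}\label{Lemma:Flat}
Let $c,d,e$ be flat in $H$, and let $s$ be the waist curve of $c,d$. If $e'$ is a slope in $\Sigma|(c\cup d)$ with $i(e',s)=2$, then $c,d,e'$ are flat in $H$.
\end{Lemma}
\begin{proof}
Rotating one of the two solid tori through a half turn gives a homeomorphism $\sigma$ of $H$ that preserves the unoriented curves $c$ and $d$, with $\sigma^2=T_s$ on $\Sigma$. If $s=\infty$, then $\sigma$ adds $\pm1$ to each slope. Both $e$ and $e'$ are integers, so a power of $\sigma$ takes $e$ to $e'$.
\end{proof}

We now construct the \emph{model} with $\kappa$ components and type $\rr$. Fix a handlebody $H$ with flat curves $\ell_0,c_1,d_1$, oriented so that $x=[\ell_0]=[c_1]+[d_1]$. These form the first edge. Let $\lambda$ be the seam curve of $c_1,d_1$, and let $W$ be the handlebody in which $\ell_0$ and $T_{c_1}(\lambda)$ bound disks. Then (T0) holds. If $\lambda'$ is the seam curve of $d_1,\ell_0$, then
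\[ i(\ell_0,\lambda')=i(T_{c_1}(\lambda),\lambda)=1,\qquad i(\ell_0,\lambda)=i(T_{c_1}(\lambda),\lambda')=0, \]
so $W\cup H=S^3$. Extend the geodesic, one flat edge at a time, by the following rules.

\begin{itemize}
\item Suppose we arrive at a double vertex along an edge with third curve $e$, and let $s$ be the waist curve of the two curves of the vertex. If this is to be a peak of sign $\varepsilon$, leave along $T_s^{\varepsilon}(e)$. Otherwise leave along $\sigma(e)$, oriented as the type requires. This is possible because $\sigma(e)$ lies in the other non-separating class of Note \ref{Note:Slopes}. Condition (T2) holds, and the new edge is flat by Lemma \ref{Lemma:Flat}.
\item Suppose we arrive at a simple vertex from $c+d$, and let $\lambda$ be the seam curve of $c,d$. Go on to $T_\lambda(c)+T_\lambda(d)$. Condition (T1) holds, and the new edge is flat because $T_\lambda$ extends over $H$.
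\end{itemize}

The last edge joins $\ell_m$ to a vertex $c+d$. Let $\mu$ be the seam curve of $c,d$ if $\kappa=1$, and their waist curve if $\kappa=2$. Then (T3) holds. The cores of the solid tori obtained by cutting $H$ along the disk bounded by $\mu$ form a fibered link in $S^3$, with a tunnel of type $\rr$.

\subsection{Twisting}

\begin{Definition}
A \emph{level curve} of a diagram is a curve $\gamma$ of a vertex $C_k$ of the geodesic that is not a curve of the next vertex. The curves of $C_n$ are included. To \emph{twist along} $\gamma$ is to apply $T_\gamma$ to the part of the geodesic after $C_k$, to $\mu$, and to the meridional slopes, while leaving $W$ and the rest of the geodesic alone.
\end{Definition}

The edge leaving $C_k$ is fixed by $T_\gamma$, so twisting preserves tightness and type. Regard $\gamma$ as the curve $\gamma\times\set{k+\frac12}$ in the stacked surface $F$. The level curves are then disjoint curves in $F$, and twisting is $\pm1$ surgery on $\gamma$, relative to the framing from $\Sigma\times\set{k+\frac12}$. In particular the different twisting operations commute. This framing agrees with the one from $F$, because the two surfaces meet transversely along $\gamma$. Hence, as in \cite{Joh}, twisting along $\gamma$ composes the monodromy with a Dehn twist about $\gamma\subset F$ or its inverse.

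\begin{Lemma}\label{Lemma:Torsor}
Fix $W$, the ordered first edge, $\kappa$ and $\rr$. The free abelian group on the level curves acts simply transitively on the diagrams with these data.
\end{Lemma}
\begin{proof}
We work along the geodesic. Suppose it has been chosen as far as an edge $E$ ending at a vertex $v$. We claim that the twists about the curves of $E$ that are not curves of $v$ act simply transitively on the permitted choices of next edge, or of $\mu$ if $v$ is the last vertex.

Suppose $v$ is double, and give the third curve of $E$ the slope $\infty$. The twist about it adds $\pm2$. If $v$ is an interior vertex and not a peak, then the next third curve can be any non-separating integer slope, and its orientation is prescribed. If $v$ is the last vertex, then $\mu$ can be any separating integer slope. If $v$ is a peak of sign $\varepsilon$, then the next third curve is $T_s^\varepsilon(\infty)$, where $s$ can be any separating integer slope. In each case the choices correspond to the integers of one parity, as required.

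Suppose $v$ is simple, and let $c,d$ be the other curves of $E$. By the proof of Lemma \ref{Lemma:Blocks}, the next edge corresponds to an arc $b'$ in $\Sigma|v$ that has its ends on the lower boundary and meets each of $c$ and $d$ once. If $v$ is the last vertex, then $\mu$ is a closed curve in $\Sigma|v$ meeting each of $c$ and $d$ once. In either case, Dehn--Thurston coordinates show that $\langle T_c,T_d\rangle$ acts simply transitively on the choices. This proves the claim.

Lastly, the twists about the curves of $C_n$ act simply transitively on the choices of meridional slopes.
\end{proof}

\TheoremClassification*

\begin{proof}
Any two ordered first edges $(\ell_0,c_1,d_1)$ are related by an orientation-preserving homeomorphism of $\Sigma$. Given the edge, a handlebody $W$ in which $\ell_0$ bounds a disk is determined by a slope on the torus obtained by compressing $\Sigma$ along $\ell_0$. By (T0) this slope meets $c_1$ once, so $W$ is unique up to powers of $T_{c_1}$. We may therefore assume that a given ordered diagram has the same $W$ and first edge as the model of its type. By Lemma \ref{Lemma:Torsor}, it is obtained from the model by twisting in a unique way.

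The mapping classes preserving the three oriented curves of the first edge are the products of twists about them. Those that also extend over $W$ are generated by $T_{\ell_0}$ and $T_{c_1}T_{d_1}^{-1}$. They act on diagrams by twisting along the corresponding level curves. So every ordered diagram is homeomorphic to exactly one obtained from the model without twisting along $\ell_0$ or $d_1$. Let $\gamma_1,\dots,\gamma_N$ be the remaining level curves.

An arch with peak $(p,q)$ has $k\leq p+q-2$ ascending edges between double vertices, and as many descending ones. It contributes $2k+3\leq3(p+q-1)$ level curves. There is one further level curve for a knot, and there are three for a link. Thus $N\leq3g+1$.

It remains to locate the tunnel. Twisting changes the pair consisting of $H$ and the last edge by a homeomorphism of $\Sigma$. So in every diagram the last edge is flat in $H$, and $H$ is a product neighborhood of the last pair of pants $A_n\subset F$. The tunnel is therefore the arc in $A_n$ whose union with $\bd F$ is a spine of $A_n$. This arc does not depend on $\av$.
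\end{proof}


\section{Boundary Twisting and Unclean Tunnels}\label{section:unclean}

We begin by showing that any position of the tunnel in the fiber determines the last edge of the geodesic. Let $\alpha\subset F$ be an arc representing the tunnel, where $g\geq1$. A regular neighborhood of $K\cup\alpha$ in $F$ is a pair of pants $P$, and we may take $H=P\times I$. Put $F'=F\cap W$, which is a copy of $F|\alpha$, and put $\mu'=\bd(\alpha\times I)$. Attaching a $2$-handle to $W$ along $\mu'$ gives the exterior of the link $K'=\bd F'$.

\begin{Lemma}\label{Lemma:LastEdge}
The curves $\bd P$ are those of the last edge of the tunnel geodesic, and $\bd F'=C_{n-1}$.
\end{Lemma}
\begin{proof}
The arc $\alpha$ is essential because $M$ is not a solid torus. So $F'$ has no disk components, and $\chi_-(F')=n-2$. The cycles $\bd F'$ and $K\subset\bd P$ are the ends of an edge of length one, and the second lies in $\B_\mu$. By Lemma \ref{Lemma:LowerBound}, the first is at distance at most $n-1$ from $\B_W$. Hence they are $C_{n-1}$ and $C_n$.
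\end{proof}

\TheoremUnclean*

\begin{proof}[Proof of \textup{(1)}]
Here $C_{n-1}=c+d$, and $\mu'$ is the waist curve of $c,d$. Since $\mu'$ is separating, $C_{n-1}$ is the only cycle that misses it. So the tunnel geodesic of $K'$ is $C_0,\dots,C_{n-1}$. By Theorem \ref{Theorem:Geodesic}, $F'$ realizes the norm. Its components have negative Euler characteristic, so it is incompressible.

If $h$ fixed $\alpha$, then $\mu'$ would bound a disk in $W$. As $c+d$ is null-homologous in $W$, both $c$ and $d$ would then bound disks, which is impossible since $n>1$. By Note \ref{Note:Clean}, it follows that if $\alpha$ is clean, then it is the cocore of a Hopf band and $F'$ is a fiber.

In that case (T3) holds for $K'$. The penultimate edge therefore descends from $c+d$, which means that $r_m=\pm1$. Also $i(\ell_{m-1},\mu')=2$. Choose slopes in $\Sigma|(c\cup d)$ with $\ell_m=\infty$ and $\ell_{m-1}=\frac12$. The last condition then says that $\mu'\in\set{0,1}$. When $r_m=\pm 1$ this holds in the model, where the last two edges are both flat. Twisting along a level curve other than $\ell_m$ changes $H$ and the last two edges by a single homeomorphism of $\Sigma$, so it has no effect on the condition. Twisting $a$ times along $\ell_m$ fixes both edges and adds $\pm2a$ to $\mu'$. So the condition holds exactly when $a=0$.

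Conversely, suppose $r_m=\pm1$ and $a=0$. Then $\ell_{m-1},c,d$ are flat in $H$, and $\ell_m=T_{\mu'}^{\pm1}(\ell_{m-1})$. Take $\bd H$ to be the level $\Sigma\times\set{n-1}$. The stacked surface is isotopic to the union of its part $F'$ up to this level and a band. Here $F'\cap H=A_{n-1}$, and the band is a neighborhood in $\Sigma$ of the arc $b'\subset A_n$ from $c$ to $d$, pushed into $H$.

The seam curve of $c,d$ in the flat triple $\ell_{m-1},c,d$ is a union of arcs $\beta\subset A_{n-1}$ and $b\subset A_{n-1}'$. A band along $b$ would therefore plumb an unknotted, untwisted annulus onto $F'$ along $\beta$. Now $b'=T_{\mu'}^{\pm1}(b)$, the arc $b$ crosses $\mu'$ once, and $\mu'$ bounds a disk in $H$. So the band along $b'$ is isotopic in $H$ to the band along $b$ with one full twist added. Thus $F$ is obtained from $F'$ by Hopf plumbing, and the cocore of the band is the tunnel.
\end{proof}

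For part (2) we lengthen a model geodesic using a pseudo-Anosov map. We need the following result.

\begin{Theorem}[Biringer--Johnson--Minsky \cite{BJM}]\label{Theorem:BJM}
Let $f$ be a pseudo-Anosov map of the boundary of a handlebody $W$. If its attracting lamination is a projective limit of boundaries of disks in $W$, then some positive power of $f$ extends over a non-trivial compression body in $W$ with exterior boundary $\bd W$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{Theorem:Unclean}\textup{(2)}]
\emph{Step 1: the initial geodesics.} For knots, let $\Gamma$ be the geodesic of the model knot of type $(1,\frac32,2)$ in $S^3=W\cup H$, with its curve $\mu$.

For links, we add one edge to this geodesic. The edge is suggested by the generalized Hopf bands of \cite{BIRS}. Let $\ell,c,d$ be the curves of the last edge, and let $\lambda$ be the seam curve of $c,d$. Applying $T_\lambda^{-1}$ to this edge gives a flat edge with curves $\ell$, $T_c(\lambda)$, $T_d(\lambda)$, which satisfies (T1). Applying $T_cT_d^{-1}$ to that edge gives another satisfying (T1), with curves
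\[ \ell,\qquad c'=T_c(\lambda),\qquad d'=T_c^2T_d^{-1}(\lambda). \]
The waist curve $s$ of $\ell,c$ misses $\lambda$, so it is also the waist curve of $\ell,c'$. Moreover $i(d',s)=i(T_d^{-1}(\lambda),s)=2$. By Lemma \ref{Lemma:Flat}, the curves $\ell,c',d'$ are flat. Let $\Gamma$ end with this edge, and let $\mu$ be the waist curve of $c',d'$. In $H_1(H)$ we have
\begin{equation}\label{Equation:Classes}
[c']=\pm[c],\qquad [d']=\pm(2[c]+[d]).
\end{equation}

\emph{Step 2: a pseudo-Anosov map.} Let $v_1,v_2$ be the first two peaks of $\Gamma$, and let $s_1,s_2$ be their waist curves. The curves of $v_1$ give a basis $u,w$ of $H_1(H)$. By the construction of the model, after exchanging $u$ and $w$ if necessary, the curves of $v_2$ represent $u-w$ and $2w-u$.

Suppose a non-separating curve misses both $s_1$ and $s_2$. Its class in $H_1(H)$ is a multiple of $u$ or $w$, and also of $u-w$ or $2w-u$, so it is zero. The curve therefore bounds a disk in $H$. This disk defines a non-zero functional on $H_1(H)$ that vanishes on one of $u,w$ and on one of $u-w,2w-u$, which is impossible. It follows that $s_1\neq s_2$, so no essential separating curve misses both of them either.

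Hence $s_1$ and $s_2$ fill $\Sigma$, and $f=T_{s_2}T_{s_1}^{-1}$ is pseudo-Anosov \cite{ThuS}. The map $f$ extends over $H$ and acts trivially on $H_1(\Sigma)$, so it acts on $\B$.

Cut $\Gamma$ at $v_1$ and $v_2$ into segments $\Gamma_0,\Gamma_1,\Gamma_2$. Let $\omega$ be $\Gamma_1$ followed by the reverse of $T_{s_2}(\Gamma_1)$. Since $T_{s_i}$ fixes $v_i$, the path $\omega$ runs from $v_1$ to $f(v_1)$. For $j\geq1$ consider the path
\[ \Gamma_0\cdot\omega\cdot f(\omega)\cdots f^{j-1}(\omega)\cdot f^j(\Gamma_1)\cdot f^j(\Gamma_2). \]
Each of its turns is homeomorphic either to a turn of $\Gamma$, or to a turn at $v_i$ between descending edges with third curves $e$ and $T_{s_i}^{\pm1}(e)$, where $i(e,s_i)=2$. So it is a tight geodesic for $W$ and $f^j(\mu)$, and all its edges are flat in $H$. It defines a fibered knot or link $K_j\subset S^3$ with a tunnel $\tau_j$. The genus of $K_j$ tends to infinity.

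\emph{Step 3: large distance.} We claim that the distance in the curve complex from $f^j(\mu)$ to the disk set of $W$ tends to infinity. We use the limiting argument of \cite{Hem}. If the claim fails, then along a subsequence there are paths of a fixed length from $f^j(\mu)$ to the disk set, whose vertices converge projectively. The limits form a finite sequence of measured laminations in which consecutive terms have intersection number zero. The first is the attracting lamination of $f$, which is minimal, filling and uniquely ergodic. So all the terms agree, and Theorem \ref{Theorem:BJM} applies.

A non-trivial genus two compression body that is not a handlebody has either a unique non-separating disk or a unique essential disk. No power of $f$ fixes a curve, so some power of $f$ extends over $W$ itself. That power preserves $\B_W$, and so the distance from $\B_W$ to $f^j(v_1)$ is bounded. But $f^j(v_1)$ lies arbitrarily far along the tunnel geodesic of $K_j$. This proves the claim.

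Every disk of the compression body on the other side of $\Sigma$ can be made disjoint from $f^j(\mu)$. So the Hempel distance of the splitting of the exterior of $K_j$ tends to infinity. For large $j$ the exterior contains no essential sphere, disk, annulus or torus \cite{Sch}, and so is hyperbolic. Once the distance exceeds four, the genus two splitting is unique \cite{STo}, and so $\tau_j$ is the only tunnel.

In the link case, each component of $K_j$ is the core of $H|E$ for a non-separating disk $E$ that misses $f^j(\mu)$. If the component were unknotted, then $\Sigma$ would be a genus two splitting of a solid torus, and so would be reducible. A reducing curve can be made disjoint from $E$, so $f^j(\mu)$ would be within distance two of the disk set of $W$. Hence both components are knotted for large $j$.

\emph{Step 4: the tunnels are not clean.} In the knot case, the last peak has weights $2$ and $1$, so part (1) applies.

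In the link case, take $j$ large and suppose that a clean arc $\alpha$ represents $\tau_j$. By Lemma \ref{Lemma:LastEdge}, $\mu'$ bounds the non-separating disk in $H$ that misses $C_{n-1}$. The penultimate edge is flat, so $\mu'$ is the seam curve of the two curves of $C_{n-2}$. Therefore $C_0,\dots,C_{n-1}$ is tight for $\mu'$. So the knot $K'$ is fibered, and $F'$ has minimal genus and is its fiber. Since $K_j$ is hyperbolic, $h$ does not fix $\alpha$. By Note \ref{Note:Clean}, $F$ is obtained from $F'$ by Hopf plumbing along some arc $\beta$, with cocore $\alpha$.

Pushing the band onto $\beta$ identifies $H$ with a neighborhood of $K'\cup\beta$, so $\beta$ represents the tunnel of $K'$. By Lemma \ref{Lemma:LastEdge} again, $\bd(F'|\beta)=C_{n-2}$. In $H$, the two components of $K_j$ are homotopic to the two circuits of the graph $K'\cup\beta$ that contain $\beta$. So are the two components of $\bd(F'|\beta)$. Thus the curves of $C_n$ and of $C_{n-2}$ represent the same classes in $H_1(H)$, up to sign. As $f$ acts trivially on homology, this contradicts \eqref{Equation:Classes}.
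\end{proof}


\section{An Application to Hyperbolic Volume and Cusps}\label{section:volume}

Hyperbolic surface bundles with a fixed fiber have unbounded volume. For those of tunnel number one whose fiber has connected boundary, Banks and Rathbun \cite{BR} bounded the area of the maximal cusp by $9\chi(F)^2$. They also gave $2$-bridge examples in which this area grows linearly with the genus. The tunnel geodesic shows that linear growth is the correct order, for the whole volume as well as the cusp. Let $v_8=3.66\ldots$ be the volume of the regular ideal octahedron.

\begin{Theorem}\label{Theorem:Volume}
Let $K$ be a hyperbolic, tunnel number one, fibered link of genus $g$ in a closed oriented $3$-manifold, with exterior $M$. Then $\vol(M)\leq9v_8\,g<33g$. Consequently the boundary of any embedded cusp has area less than $66g$.
\end{Theorem}

We use a construction of Agol \cite{Ago}. An \emph{A-move} on a pants decomposition replaces one curve by a curve meeting it twice in a four-holed sphere. An \emph{S-move} replaces one curve by a curve meeting it once in a one-holed torus. Given a sequence of such moves, place its curves on successive levels of $\Sigma\times I$ and drill them out, once for each run of consecutive decompositions in which a curve appears. The pairs of pants cut the result into one piece for each move. Each piece has a complete hyperbolic structure whose boundary consists of totally geodesic thrice-punctured spheres. Its volume is $2v_8$ for an A-move and $v_8$ for an S-move.

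\begin{proof}[Proof of Theorem \ref{Theorem:Volume}]
The edges of the tunnel geodesic are pants decompositions of $\Sigma$, and we join consecutive ones by moves. At a double vertex that is not a peak, one A-move suffices. At a peak, two A-moves pass from $e$ to $s$ and then to $T_s^{\pm1}(e)$. At a simple vertex $\ell$, let $s$ be the boundary of a neighborhood of $c\cup c'$. Then
\[ (\ell,c,d),\quad(\ell,c,s),\quad(\ell,c',s),\quad(\ell,c',d') \]
are related by an A-move, an S-move and an A-move.

An arch with peak $(p,q)$ therefore contributes at most $4(p+q-1)v_8$ to the volume, and each interior simple vertex contributes $5v_8$. There are at most $m\leq g$ interior simple vertices, so the total is at most $9v_8\,g$.

The last edge is flat in $H$. By (T0), we can choose a handlebody $H_0$ in which the first edge is flat, such that the seam curve of $c_1,d_1$ bounds a disk in $W$. Let $Z$ be the result of drilling the curves of our sequence from $H_0\cup(\Sigma\times I)\cup H$. Each of $H_0$ and $H$ simply identifies two thrice-punctured spheres. Hyperbolic thrice-punctured spheres are rigid, so the pieces glue to a complete hyperbolic structure on $Z$, of volume at most $9v_8\,g$.

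Surgery on $\ell_0$ with the framing from $\Sigma$ turns $H_0$ into $W$, and the curves of $C_n$ are isotopic in $H$ to $K$. So $M$ is a Dehn filling of $Z$, and $\vol(M)\leq\vol(Z)$. Finally, the area of a cusp torus is twice the volume of the cusp that it bounds.
\end{proof}


\end{document}
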